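\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\theoremstyle{definition}
\newtheorem*{genhyp}{General hypotheses}
\newtheorem*{reghyp}{Regularity hypotheses}
\newtheorem*{introdef}{Definition}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{miniremark}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\restrict}{\mathop{\llcorner}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\Der}{\mathrm D}
\newcommand{\R}{\mathbf R}
\newcommand{\B}{\mathbf B}
\newcommand{\ZZ}{\mathscr Z}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Clos}{Clos}
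\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Lip}{Lip}

\title{Connected support and indecomposability of varifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Menne and Scharrer proved that a rectifiable varifold with connected support
and locally finite decompositions is indecomposable with respect to continuous
generalised weakly differentiable functions. We give a short proof whose only
geometric ingredient is the monotonicity inequality. It applies to every
continuous function and includes a proof that decompositions exist. We also
derive their Dirichlet and Neumann criteria for local finiteness from a single
estimate, and their criteria for immersions and $G$ chains from a single lemma.
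\end{abstract}

\paragraph{MSC-classes 2020} 49Q15 (Primary); 49Q20, 54D05 (Secondary).

\tableofcontents

\section{Introduction}

The following assumptions stand throughout the paper, except that in
Section~\ref{sec:finite} the condition on $\|\delta V\|$ is proved rather than
assumed.

\begin{genhyp}
The integers $m$ and $n$ satisfy $1\le m\le n$, the set $U\subset\R^n$ is open,
and $V$ is an $m$ dimensional varifold in $U$ for which $\|\delta V\|$ is a
Radon measure.
\end{genhyp}

In \cite{MS22}, Menne and Scharrer introduce a weak notion of connectedness for
such varifolds and build up to criteria for it. We take the principal
criterion, Theorem~8 of that paper, as its main theorem and prove it afresh.
We then treat its three corollaries and the other two criteria. No result of
\cite{MS22} is used. Its examples and its Theorems 1--3 are neither needed nor
reproved.

\subsection*{Indecomposability with respect to a family of functions}

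Write $V_E=V\restrict E\times\mathbf G(n,m)$. Following \cite[5.1]{Men16}, the
distributional boundary of $E$ is
\[
  V\partial E=(\delta V)\restrict E-\delta V_E .
\]

\begin{introdef}[after {\cite[7.1]{MS22}}]
For a real valued $\|V\|+\|\delta V\|$ measurable function $f$, let
$E(y)=\{x: f(x)>y\}$ and
\[
  Y(f)=\{y: \|V\|(E(y))>0,\ \|V\|(U\setminus E(y))>0,\ V\partial E(y)=0\}.
\]
One calls $V$ \emph{indecomposable of type} $\Psi$ if $\mathscr L^1(Y(f))=0$
for every $f\in\Psi$.
\end{introdef}

Three families occur: $\mathscr E(U,\R)$, the smooth functions; $\Lambda$, the
locally Lipschitzian functions on $U$; and $\Gamma$, the continuous functions
on $\spt\|V\|$ which are generalised $V$ weakly differentiable.

\subsection*{The main theorem}

Decompositions and their local finiteness are recalled in \ref{def:dec}.

\begin{Thm}[see \ref{cor:main}]\label{A}
Suppose that $V$ is rectifiable, that all decompositions of $V$ are locally
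finite, and that $\spt\|V\|$ is connected.

Then, $Y(f)$ is countable for every continuous $f:\spt\|V\|\to\R$, and finite
if $\spt\|V\|$ is compact. In particular, $V$ is indecomposable of type
$\Gamma$.
\end{Thm}

For $f\in\Gamma$, the countability is \cite[Theorem 8, 10.16]{MS22}. The proof
there, which is the only earlier one known to us, constructs a partition of $V$
along $f$. That construction draws on the calculus and the coarea formula for
generalised weakly differentiable functions. The proof then separately invokes
the existence of decompositions from \cite[6.12]{Men16}.

We need neither the partition nor that calculus. By connectedness, each level
$y\in Y(f)$ contains a point adherent to $E(y)$. If infinitely many of these
points lay in one compact set, the slabs between the corresponding levels would
be disjoint sets without distributional boundary, all approaching that compact
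set. Decomposing the slabs would contradict local finiteness.

The existence of decompositions cannot be bypassed. There are nonrectifiable
varifolds which have no decomposition, so that local finiteness holds vacuously,
and for which the conclusion fails; see \cite[4.12]{MS18}. We therefore prove
existence too, by repeated bisection, in \ref{thm:atoms}. The whole proof of
Theorem~\ref{A} consists of \ref{rem:Z}, \ref{rem:atoms}, and
\ref{thm:atoms}--\ref{cor:main}.

\subsection*{Criteria for local finiteness of decompositions}

\begin{reghyp}
Let $V$ be an $m$ dimensional varifold in $U$ with $\Theta^m(\|V\|,x)\ge1$ for
$\|V\|$ almost all $x$. Let $B$ be a relatively closed submanifold of class $2$
of $U$, possibly empty. One of two cases holds.
\begin{itemize}
\item[(D)] We have $\dim B=m-1$ and $\|V\|(B)=0$. The \emph{test fields} are
the smooth vector fields with compact support in $U\setminus B$.
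\item[(N)] We have $\dim B<n$. The \emph{test fields} are the vector fields of
class $1$ with compact support in $U$ which are tangent to $B$ along $B$.
\end{itemize}
With $\beta=m/(m-1)$, or $\beta=\infty$ if $m=1$, every compact $K\subset U$
satisfies
\[
  \sup\{(\delta V)(\theta):\theta\text{ is a test field},\
  \spt\theta\subset K,\ \|V\|_{(\beta)}(\theta)\le1\}<\infty .
\]
\end{reghyp}

\begin{Thm}[see \ref{thm:finite}]\label{B}
Suppose the regularity hypotheses hold.

Then, $\|\delta V\|$ is a Radon measure and all decompositions of $V$ are
locally finite. If $\spt\|V\|$ is connected, the conclusions of
Theorem~\ref{A} hold.
\end{Thm}

This contains Theorems 4 and 5 and Corollaries 2 and 3 of \cite{MS22}. Case (D)
is their Dirichlet setting. Their Neumann setting is case (N) with $B$ bounding
a region that contains $\spt\|V\|$. They treat the two by different arguments,
based on \cite{All75} and \cite{DM21} respectively. Here both follow from the
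trace inequality \ref{lem:trace}.

\subsection*{Immersions and chains}

\begin{Thm}[see \ref{cor:imm} and \ref{cor:chain}]\label{C}
Suppose $V$ is associated with a proper immersion of class $2$ of a connected
manifold-with-boundary, or with an indecomposable integral $G$ chain.

Then, $V$ is indecomposable of type $\Lambda$.
\end{Thm}

These are Theorems 6 and 7 of \cite{MS22}. For chains, we rely on the same
slicing theory as they do.

\section{Notation}

\paragraph{Basic sources} The notation is mostly that of \cite{Fed69} and
\cite{All72}. The closed and open balls are $\B(a,r)$ and $\mathbf U(a,r)$, and
$\mu_{(p)}$ is the norm of $\mathbf L_p(\mu)$. A plane $S$ is identified with the
orthogonal projection onto it, and $\Div_S\theta=\trace(S\circ\Der\theta)$. For
$\theta$ of class $1$ with compact support in $U$, we thus have
\[
  (\delta V)(\theta)=\int\Div_S\theta(x)\ud V(x,S)
  =\int\eta\bullet\theta\ud\|\delta V\|,
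\]
where $\eta$ is a Borel unit vector field. Every $\|V\|+\|\delta V\|$ measurable
set is almost equal to a Borel set, so Borel sets will suffice.

\paragraph{Results quoted} Besides basic measure theory, including the
differentiation of Radon measures, we use the following.
\begin{itemize}
\item[(M)] \emph{Monotonicity} (see \cite[5.1]{All72} or
\cite[4.5, 4.6]{Men16}). If $W$ satisfies the general hypotheses,
$\B(a,r)\subset U$, and $0<s<r$, then
\[
  s^{-m}\|W\|\B(a,s)\le r^{-m}\|W\|\B(a,r)
  +\int_s^r t^{-m}\|\delta W\|\B(a,t)\ud t .
\]
\item[(I)] \emph{Isoperimetric inequality} (see \cite[7.1]{All72} and
\cite[3.5]{MS18}). There is $0<\gamma<\infty$, determined by $m$, such that
$\|W\|(\R^n)^{1-1/m}\le\gamma\|\delta W\|(\R^n)$ for every nonzero $m$
dimensional varifold $W$ in $\R^n$ of finite mass whose density is at least $1$
at $\|W\|$ almost all points.
\end{itemize}
Only (M) enters Theorem~\ref{A}. Two further results are quoted where they are
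used in Section~\ref{sec:lip}.

\section{Decompositions}

After recalling the definitions, we construct decompositions in
\ref{thm:atoms} and restate their local finiteness in terms of sets in
\ref{cor:F}.

\begin{miniremark}\label{rem:Z}
Let $\ZZ$ be the family of Borel sets $E\subset U$ with $V\partial E=0$. For
fixed $\theta$, the map $E\mapsto(V\partial E)(\theta)$ is a finite signed
measure which vanishes at $U$. Hence $\ZZ$ contains $U$ and is closed under
differences of nested sets, countable disjoint unions, and countable decreasing
intersections. For $E\in\ZZ$ and Borel sets $F$, the definition gives
\[
  \delta V_E=(\delta V)\restrict E,\quad
  \|\delta V_E\|=\|\delta V\|\restrict E,\quad
  V_E\partial F=V\partial(E\cap F).
\]
In particular, members of $\ZZ$ with $\|V\|$ measure zero have $\|\delta V\|$
measure zero.
\end{miniremark}

\begin{definition}[see {\cite[6.2, 6.6, 6.9]{Men16}} and
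{\cite[6.2]{MS22}}]\label{def:dec}
The varifold $V$ is \emph{indecomposable} if each $E\in\ZZ$ has $\|V\|(E)=0$ or
$\|V\|(U\setminus E)=0$. A \emph{component} of $V$ is a nonzero indecomposable
varifold $V_E$ with $E\in\ZZ$. A \emph{decomposition} of $V$ is a family $\Xi$
of components with $V=\sum_{W\in\Xi}W$ and
$\|\delta V\|=\sum_{W\in\Xi}\|\delta W\|$. It is \emph{locally finite} if each
compact subset of $U$ meets $\spt\|W\|$ for only finitely many $W\in\Xi$.
\end{definition}

\begin{miniremark}\label{rem:atoms}
Call $C\in\ZZ$ an \emph{atom} if $\|V\|(C)>0$ and each $F\in\ZZ$ with
$F\subset C$ has $\|V\|(F)=0$ or $\|V\|(C\setminus F)=0$. By \ref{rem:Z}, this
says that $V_C$ is a component. A disjoint family of atoms is countable. If it
covers $\|V\|$ almost all of $U$, then it covers $\|\delta V\|$ almost all of
$U$ by \ref{rem:Z}, and so yields a decomposition. Every decomposition arises in
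this way: the two sums in \ref{def:dec} show that the sets involved overlap only
in a $\|V\|+\|\delta V\|$ null set, which may be removed.
\end{miniremark}

\begin{theorem}\label{thm:atoms}
Suppose $V$ is rectifiable and $D\in\ZZ$.

Then, some disjoint family of atoms contained in $D$ covers $\|V\|$ almost all
of $D$.
\end{theorem}

\begin{proof}
Take a finite Borel measure $\mu$ with the same null sets as $\|V\|$, and define
\[
  b(E)=\sup\big\{\min\{\mu(F),\mu(E\setminus F)\}: F\in\ZZ,\ F\subset E\big\}
  \quad\text{for }E\in\ZZ .
\]
This quantity is nondecreasing in $E$, and $E$ is an atom if $b(E)=0<\mu(E)$.
Each $E\in\ZZ$ splits into two disjoint members of $\ZZ$, possibly empty, both
of $\mu$ measure at least $b(E)/2$. Split $D$ in this way, then both parts, and
so on. Only countably many sets occur; call them \emph{cells}.

Each $a\in D$ determines a sequence of cells $D=E_0\supset E_1\supset\cdots$
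containing $a$. Their intersection $C(a)$ belongs to $\ZZ$, and any two sets
$C(a)$ are equal or disjoint. Since $\mu$ is finite,
\[
  b(C(a))\le b(E_i)\le2\mu(E_i\setminus E_{i+1})\to0
  \quad\text{as }i\to\infty .
\]
It remains to show that $\|V\|(C(a))>0$ for $\|V\|$ almost all $a\in D$.

By rectifiability and differentiation of measures, $\|V\|$ almost every $a\in D$
is a $\|V\|$ density point of all cells containing it and satisfies
\[
  0<d=\lim_{t\to0+}t^{-m}\|V\|\B(a,t)<\infty,\qquad
  \limsup_{t\to0+}\frac{\|\delta V\|\B(a,t)}{\|V\|\B(a,t)}<\infty .
\]
For such $a$, choose $r>0$ with $\B(a,r)\subset U$ and
$\int_0^r t^{-m}\|\delta V\|\B(a,t)\ud t\le d/2$. We apply (M) to $V_{E_i}$,
use $\|\delta V_{E_i}\|\le\|\delta V\|$, and let $s\to0+$ to obtain
\[
  d\le r^{-m}\|V\|(E_i\cap\B(a,r))+d/2\quad\text{for every }i .
\]
Letting $i\to\infty$ gives $\|V\|(C(a))\ge dr^m/2>0$.
\end{proof}

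\begin{remark}
For $D=U$, the statement is due to Menne \cite[6.12]{Men16}, and so is the idea
of applying monotonicity at density points of countably many sets. His
construction, which is adapted in \cite[8.13]{MS22}, exhausts $V$ by sets with
uniform density and first variation bounds and maximises the number of pieces
meeting each of them. Bisection makes uniform bounds and counting unnecessary.
It resembles the usual exhaustion arguments for atoms of a measure. A different
greedy scheme, for $G$ chains, is given by Goldman and Merlet in
\cite[Lemma 2.1]{GM24}.
\end{remark}

\begin{definition}\label{def:F}
We say that $V$ has the \emph{finiteness property} if, for each compact
$K\subset U$, every disjoint subfamily of $\ZZ$ has only finitely many members
$E$ with $\|V\|(E\cap K)>0$.
\end{definition}

\begin{corollary}\label{cor:F}
If $V$ has the finiteness property, then all its decompositions are locally
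finite. The converse holds if $V$ is rectifiable.
\end{corollary}

\begin{proof}
If $\spt\|V_E\|$ meets a compact set $K$, then $E$ meets any compact
neighbourhood of $K$ in positive $\|V\|$ measure. By \ref{rem:atoms}, this gives
the first assertion.

Conversely, suppose $E_1,E_2,\ldots\in\ZZ$ are disjoint and
$\|V\|(E_i\cap K)>0$ for all $i$. Apply \ref{thm:atoms} to each $E_i$ and to
$U\setminus\bigcup_iE_i$. Together, the resulting atoms yield a decomposition of
$V$. Each $E_i$ contains one of them, $C_i$, with $\|V\|(C_i\cap K)>0$. The
components $V_{C_i}$ are distinct and their supports meet $K$, so this
decomposition is not locally finite.
\end{proof}

\section{Indecomposability with respect to continuous functions}

We prove Theorem~\ref{A} in \ref{thm:main} and \ref{cor:main}, and Corollary 1
of \cite{MS22} in \ref{cor:equiv}.

\begin{theorem}\label{thm:main}
Suppose $V$ has the finiteness property, $A=\spt\|V\|$ is connected, and
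$f:A\to\R$ is continuous.

Then, $Y(f)$ is countable, and it is finite if $A$ is compact.
\end{theorem}

\begin{proof}
For $y\in Y(f)$, the set $E(y)$ is a nonempty, proper, relatively open subset of
the connected set $A$. We may therefore choose
\[
  x(y)\in A\cap(\Clos E(y))\setminus E(y),
\]
and continuity gives $f(x(y))=y$. It suffices to show that each open set
$\Omega$ with compact closure in $U$ contains $x(y)$ for only finitely many $y$.

Otherwise, these numbers $y$ contain a strictly monotone sequence. Its
consecutive terms are the end points of infinitely many disjoint intervals
$(y,z]$. The corresponding sets $E(y)\setminus E(z)$ are disjoint and belong to
$\ZZ$. Each of them contains
\[
  \Omega\cap\{x\in A: y<f(x)<z\}.
\]
This set is relatively open in $A$. It is nonempty because it includes all
points of $E(y)$ sufficiently close to $x(y)$. Hence it has positive $\|V\|$
measure, which contradicts the finiteness property for $K=\Clos\Omega$.
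\end{proof}

\begin{corollary}\label{cor:main}
Theorem~\ref{A} holds.
\end{corollary}

\begin{proof}
By \ref{cor:F}, the varifold has the finiteness property, so \ref{thm:main}
applies.
\end{proof}

\begin{corollary}\label{cor:equiv}
Suppose $V$ is rectifiable and all its decompositions are locally finite.

Then, connectedness of $\spt\|V\|$, indecomposability of type $\Gamma$, and
indecomposability of type $\mathscr E(U,\R)$ are equivalent.
\end{corollary}

\begin{proof}
The first condition implies the others by \ref{cor:main}. For the converse, we
argue as in \cite[7.7]{MS22}. If $A=\spt\|V\|$ is the disjoint union of two
nonempty relatively closed sets, take a smooth function $f$ equal to $0$ near
one and to $1$ near the other. For $0<y<1$,
\[
  (V\partial E(y))(\theta)=(\delta V)(f\theta)-\int f\Div_S\theta\ud V
  =\int\theta\bullet S(\grad f)\ud V=0 .
\]
Thus $(0,1)\subset Y(f)=Y(f|A)$. Finally, $f|A\in\Gamma$, since functions of
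class $1$ are generalised weakly differentiable by the product rule; see
\cite[4.5]{MS18}.
\end{proof}

\section{Criteria for local finiteness of decompositions}\label{sec:finite}

Here the regularity hypotheses replace the general ones. We localise in
\ref{rem:local} and \ref{lem:psi}, prove the trace inequality in
\ref{lem:trace}, and deduce Theorem~\ref{B} in \ref{thm:finite}.

\begin{miniremark}\label{rem:local}
Fix $a\in U$ and a ball $\Omega=\mathbf U(a,2r)$ with closure in $U$. A vector
field of class $1$ with compact support in $\Omega$ is \emph{admissible} if,
along $B$, it vanishes in case (D) and is tangent to $B$ in case (N). If
$a\notin B$, we require $\Omega\cap B=\varnothing$ and let $\kappa=0$.

If $a\in B$, we take $r$ so small that the nearest point projection $\xi$ onto
$B$ is defined and of class $1$ near $\Clos\Omega$. This is possible by the
tubular neighbourhood theorem. Let
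\[
  X(x)=x-\xi(x),\quad N(x)=\Nor(B,\xi(x)),\quad q(x,S)=\trace(S\circ N(x)).
\]
As $N$ is of class $1$, the product rule gives $\kappa<\infty$ such that, on
$\Omega$,
\begin{equation}\label{eq:prod}
  |\Div_S(N\theta)-\trace(S\circ N\circ\Der\theta)|\le\kappa|\theta|
\end{equation}
for all $S$ and all $\theta$ of class $1$. The image of $\Der\xi$ is tangent to
$B$, so $N\circ\Der X=N$ and $\grad|X|^2=2X$. Since $NX=X$, we may take
$\theta=X$ in \eqref{eq:prod} to get
\begin{equation}\label{eq:divX}
  \Div_SX\ge q-\kappa|X| .
\end{equation}
Let $P$ be the identity in case (D), and $P=N$ in case (N). Then,
\begin{equation}\label{eq:P}
  PX=X,\qquad |SPv|^2\le q|v|^2\quad\text{for }v\in\R^n .
\end{equation}
Indeed, $q$ is the squared Hilbert--Schmidt norm of $S\circ N$, which settles
case (N). In case (D), we have $q=m-\trace(S\circ(1-N))\ge m-\dim B=1$.
\end{miniremark}

\begin{lemma}\label{lem:psi}
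There is a finite Borel measure $\psi$ over $\Omega$ such that
\[
  |(\delta V)(\theta)|\le\int|\theta|\ud\psi
  \quad\text{for admissible }\theta .
\]
If $m>1$, then $\psi$ has a density $h\in\mathbf L_m(\|V\|\restrict\Omega)$ with
respect to $\|V\|$.
\end{lemma}

\begin{proof}
For test fields supported in $\Omega$, this follows from the Hahn--Banach and
Riesz representation theorems. We apply them in $\mathbf L_\beta$ if $m>1$ and
with the supremum norm if $m=1$. This completes case (N).

In case (D), mollification extends the estimate to fields of class $1$ supported
in $\Omega\setminus B$. If $a\in B$ and $\theta$ is admissible, we apply it to
$\omega(k|X|)\theta$, where $0\le\omega\le1$ is smooth, vanishes near $0$, and
equals $1$ on $[1,\infty)$. As $|\theta|\le(\Lip\theta)|X|$, the derivatives of
these fields are uniformly bounded. They converge to $\Der\theta$ off $B$ as
$k\to\infty$. Since $\|V\|(B)=0$, dominated convergence gives the claim.
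\end{proof}

\begin{lemma}\label{lem:trace}
Suppose $W$ is an $m$ dimensional varifold in $U$, $\phi$ is a finite Borel
measure over $\Omega$, and $|(\delta W)(\theta)|\le\int|\theta|\ud\phi$ for
admissible $\theta$.

Then, every $\zeta\ge0$ of class $1$ with compact support in $\Omega$ satisfies
\[
  \int\zeta\ud\|\delta W\|\le3R,\quad\text{where }
  R=\int\zeta\ud\phi+\int(\kappa\zeta+|\Der\zeta|)\ud\|W\| .
\]
\end{lemma}

\begin{proof}
It suffices to prove $|(\delta W)(\theta)|\le3R$ for $\theta$ of class $1$ with
$|\theta|\le\zeta$. If $a\notin B$, then $\theta$ is admissible and we are done.
So assume $a\in B$, and let $\sigma=(|X|^2+\epsilon^2)^{1/2}$ for $\epsilon>0$.
By \eqref{eq:divX} and \eqref{eq:P},
\[
  \Div_S\frac X\sigma=\frac{\Div_SX}\sigma-\frac{|SX|^2}{\sigma^3}
  \ge\frac{q\epsilon^2}{\sigma^3}-\kappa .
\]
The field $\zeta X/\sigma$ vanishes on $B$, so it is admissible. Testing with it
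gives
\begin{equation}\label{eq:key}
  \int\zeta q\epsilon^2\sigma^{-3}\ud W\le R .
\end{equation}
On $B$, we have $\epsilon^2\sigma^{-3}=1/\epsilon$. As $\epsilon$ and $\zeta$
are arbitrary, $q=0$, and hence $S\circ P=0$, for $W$ almost all $(x,S)$ with
$x\in B\cap\Omega$. In case (D), this means $\|W\|(B\cap\Omega)=0$. In case (N),
it means by \eqref{eq:prod} that $|\Div_S(P\theta)|\le\kappa\zeta$ for those
$(x,S)$. In both cases,
\begin{equation}\label{eq:onB}
  \int_{B\times\mathbf G(n,m)}|\Div_S(P\theta)|\ud W
  \le\kappa\int\zeta\ud\|W\| .
\end{equation}

Now let $\chi=\epsilon^2/\sigma^2$, so that $0<\chi\le1$ and $\chi=1$ on $B$.
The field $\theta-\chi P\theta$ is admissible and has length at most $\zeta$.
Moreover, $\grad\chi=-2\epsilon^2\sigma^{-4}X$, so \eqref{eq:P} gives
\[
  |SP\theta\bullet\grad\chi|\le2\epsilon^2\sigma^{-4}|SP\theta|\,|SX|
  \le2\zeta q\epsilon^2\sigma^{-3}.
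\]
Writing $\theta=(\theta-\chi P\theta)+\chi P\theta$ and using \eqref{eq:key}, we
obtain
\[
  |(\delta W)(\theta)|\le\int\zeta\ud\phi+\int\chi|\Div_S(P\theta)|\ud W+2R .
\]
As $\epsilon\to0+$, the function $\chi$ decreases to the characteristic function
of $B$, and \eqref{eq:onB} yields the bound $3R$.
\end{proof}

\begin{theorem}\label{thm:finite}
Suppose the regularity hypotheses hold.

Then, $\|\delta V\|$ is a Radon measure and $V$ has the finiteness property.
Consequently, Theorem~\ref{B} holds by \ref{cor:F} and \ref{thm:main}.
\end{theorem}

\begin{proof}
Applying \ref{lem:trace} with $W=V$ and $\phi=\psi$ near each $a\in U$ shows
that $\|\delta V\|$ is a Radon measure. Now fix $a$, $r$, and $\Omega$ as in
\ref{rem:local}. Define a finite measure $\lambda$ over $\Omega$ by
$\ud\lambda=(h+\kappa)^m\ud\|V\|$ if $m>1$, and by $\lambda=\psi+\kappa\|V\|$ if
$m=1$. We claim that
\begin{equation}\label{eq:lower}
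  \lambda(E\cap\Omega)\ge(6\gamma)^{-m}\quad\text{or}\quad
  \|V\|(E\cap\Omega)\ge(8m\gamma)^{-m}r^m
\end{equation}
whenever $E\in\ZZ$ and $\|V\|(E\cap\mathbf U(a,r))>0$. A disjoint family then
contains only finitely many such $E$. The finiteness property follows by
covering $K$ with finitely many balls $\mathbf U(a,r)$.

Let $W=V_E$. Approximate the characteristic function of $E$ in
$\mathbf L_1((\psi+\|\delta V\|)\restrict\Omega)$ by smooth functions
$0\le u_k\le1$. If $\theta$ is admissible, so is $u_k\theta$, whence
\[
  |(\delta W)(\theta)|=\lim_{k\to\infty}|(\delta V)(u_k\theta)|
  \le\int_E|\theta|\ud\psi .
\]
Thus \ref{lem:trace} applies to $W$ with $\phi=\psi\restrict E$.

Choose $x\in\mathbf U(a,r)\cap\spt\|W\|$ and let $g(s)=\|W\|\B(x,s)>0$ for
$0<s\le r$. Suppose $g$ is differentiable at $s<r$. Take cut-off functions
$0\le\zeta\le1$ which equal $1$ on $\B(x,s)$, vanish outside $\B(x,s+t)$, and
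satisfy $|\Der\zeta|\le(1+t)/t$. Letting $t\to0+$ in \ref{lem:trace} and using
H\"older's inequality gives
\[
  \|\delta W\|\B(x,s)\le3\lambda(E\cap\Omega)^{1/m}g(s)^{1-1/m}+3g'(s).
\]
The same cut-off functions show that $W_{\B(x,s)}$, viewed as a varifold in
$\R^n$, has total first variation at most $\|\delta W\|\B(x,s)+g'(s)$. Its
density is at least $1$ almost everywhere, by differentiation of measures. So
(I) yields
\[
  g(s)^{1-1/m}\le3\gamma\lambda(E\cap\Omega)^{1/m}g(s)^{1-1/m}+4\gamma g'(s).
\]
If the first alternative in \eqref{eq:lower} fails, we infer
$(g^{1/m})'\ge(8m\gamma)^{-1}$ almost everywhere in $(0,r)$. Since $g$ is
nondecreasing, integration gives the second alternative.
\end{proof}

\begin{remark}
Bounding the first variation at $B$ by testing with the distance function goes
back to Allard \cite[3.1]{All75} in case (D). For free boundary on a
hypersurface, it is due to Gr\"uter and Jost \cite{GJ86}, with refinements by
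Edelen \cite{Ede20} and De Masi \cite{DM21}. Weighted versions appear in
\cite[9.11]{MS22} and \cite[Lemma 3.8]{LPS26}. Edelen
\cite[Section 2]{Ede16} combines a trace inequality with the Michael--Simon
inequality for smooth surfaces, and the final integration is that of
\cite[8.3]{All72} and \cite[2.5]{Men09}. The simplification lies in obtaining
both cases from \eqref{eq:key}. Keeping the weight $\zeta$ also avoids the
iteration over doubled radii in \cite[9.21, 9.22]{MS22}.
\end{remark}

\section{Immersions and chains}\label{sec:lip}

We reduce both parts of Theorem~\ref{C} to \ref{lem:lip}. For rectifiable $V$
and locally Lipschitzian $g$, let $\nabla^Vg$ be the tangential gradient. We use
the formula (see \cite[8.7]{Men16})
\[
  \int g\,\eta\bullet\theta\ud\|\delta V\|-\int g\Div_S\theta\ud V
  =\int\theta\bullet\nabla^Vg\ud\|V\|
  \quad\text{for }\theta\in\mathscr D(U,\R^n).
\]

\begin{lemma}\label{lem:lip}
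Suppose $V$ is rectifiable, and each $g\in\Lambda$ with $\nabla^Vg=0$ at $\|V\|$
almost all points is constant on $A=\spt\|V\|$.

Then, $V$ is indecomposable of type $\Lambda$.
\end{lemma}

\begin{proof}
Let $f\in\Lambda$. The set $Y(f)$ is Borel, because $(V\partial E(y))(\theta)$
is right-continuous in $y$ and countably many $\theta$ suffice. Let $Y$ be a
bounded Borel subset of $Y(f)$, and define
$\omega(t)=\mathscr L^1(Y\cap(-\infty,t))$ and $g=\omega\circ f\in\Lambda$.
Since $g=\int_Y1_{E(y)}\ud y$, Fubini's theorem and the formula above give
\[
  0=\int_Y(V\partial E(y))(\theta)\ud y=\int\theta\bullet\nabla^Vg\ud\|V\|
  \quad\text{for all }\theta .
\]
Hence $g$ is constant on $A$. The monotone function $\omega$ is therefore
constant on the convex hull of $f[A]$. That interval contains $Y$, so
$\mathscr L^1(Y)=0$.
\end{proof}

\begin{corollary}\label{cor:imm}
Suppose $M$ is a connected $m$ dimensional manifold-with-boundary of class $2$,
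and $V$ is the image of $M$, counted with multiplicity, under a proper immersion
$F:M\to U$ of class $2$.

Then, $V$ is indecomposable of type $\Lambda$.
\end{corollary}

\begin{proof}
The varifold is rectifiable, and $\|\delta V\|$ is a Radon measure by the
divergence theorem. If $\nabla^Vg=0$, then the locally Lipschitzian function
$g\circ F$ has zero differential almost everywhere on $M$. So $g$ is constant on
$F[M]=\spt\|V\|$, and \ref{lem:lip} applies.
\end{proof}

\begin{corollary}\label{cor:chain}
Suppose $G$ is a complete normed commutative group, $V$ is rectifiable, and
$\|V\|=\|Q\|$ for some $Q\in\mathbf I_m(U,G)$. Suppose $Q$ is indecomposable,
meaning that $0$ and $Q$ are the only $T\in\mathbf I_m(U,G)$ with
\[
  \|Q\|=\|T\|+\|Q-T\|,\qquad
  \|\partial Q\|=\|\partial T\|+\|\partial(Q-T)\| .
\]
Then, $V$ is indecomposable of type $\Lambda$.
\end{corollary}

\begin{proof}
We use the slicing theory of \cite[3.8, 4.13\,(8)]{MS25} in the following form.
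Given $g\in\Lambda$, for almost all $t$ with
$\int_{\{g=t\}}\Theta^m(\|Q\|,\cdot)\ud\mathscr H^{m-1}=0$, the chain
$T=Q\restrict\{g>t\}$ belongs to $\mathbf I_m(U,G)$ and satisfies
$\partial T=(\partial Q)\restrict\{g>t\}$.

If $\nabla^Vg=0$, that integral vanishes for almost all $t$ by the coarea
formula \cite[3.2.22]{Fed69}. Indecomposability then gives $T=0$ or $T=Q$ for
almost all $t$. Thus $g$ is $\|V\|$ almost constant, hence constant on
$\spt\|V\|$, and \ref{lem:lip} applies.
\end{proof}

\end{document}
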